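\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thmx}{Theorem}
\newtheorem{propx}{Proposition}
\newtheorem{corx}{Corollary}
\renewcommand{\thethmx}{\Alph{thmx}}
\renewcommand{\thepropx}{\Alph{propx}}
\renewcommand{\thecorx}{\Alph{corx}}

\begin{document}

\title[Elementary disintegration of Anosov flows]{Commuting derivations,
unstable curves and an elementary proof of disintegration for mixing Anosov
flows of dimension $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jaoui proved that a real algebraic vector field which induces a compact mixing
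Anosov flow of dimension three is generically disintegrated. We give a short
proof that uses neither model theory nor algebraic foliations, and that also
shows the equation to be minimal.

Minimality is obtained by iterating one holomorphic arc at a periodic point.
Disintegration is deduced from it by a computation with two commuting
derivations, which takes the place of the Hrushovski--Sokolovi\'c trichotomy.
\end{abstract}

\maketitle

An algebraic differential equation is disintegrated when the algebraic relations
among its solutions all come from relations between two of them. The usual way to
establish this property is by exclusion. The trichotomy theorem of Hrushovski and
Sokolovi\'c \cite{HS} classifies the minimal equations that are not disintegrated,
and one checks that the given equation is unrelated to them (see \cite{MP} for a
recent survey). Jaoui \cite{J3} followed this route for mixing Anosov flows of
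dimension three. The purpose of this article is to prove his theorem directly.

\medskip
\textbf{Minimality and disintegration.} Let $k$ be a field of characteristic $0$,
let $X$ be an irreducible $k$-variety of dimension $d$, and let $v$ be a vector
field on $X$. Write $\mathcal I^{gen}_n(X,v)$ for the set of irreducible closed
subvarieties of $X^n$ that dominate every factor and are invariant, meaning that
their ideal is stable under the derivation $v\times\dots\times v$. As in
\cite{J1,J3}, the equation $(X,v)$ is \emph{generically disintegrated} if, for all
$n\geq 3$, each $Z\in\mathcal I^{gen}_n(X,v)$ is an irreducible component of
\begin{equation}\label{eq:dis}
\bigcap_{i\neq j}\pi_{i,j}^{-1}(Z_{i,j})
\end{equation}
for suitable $Z_{i,j}\in\mathcal I^{gen}_2(X,v)$. Here the $\pi_{i,j}:X^n\to X^2$
are the coordinate projections.

In this article a \emph{differential field} is a finitely generated field
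extension of $k$ with a $k$-linear derivation. An example is $K=k(X)$, with the
derivation given by $v$. A \emph{copy of $K$} in a differential field $L$ is the
image of a differential $k$-embedding $K\to L$, that is, the field generated by a
generic solution. We write $\td(S/F)$ for the transcendence degree of $F(S)$ over
$F$, and we call $(X,v)$ \emph{minimal} if
\[
\td(K'/F)\in\{0,d\}
\]
for every differential field $L$, every copy $K'\subset L$ of $K$ and every
differential subfield $F\subset L$. For absolutely irreducible $X$, model theorists
know this property as minimality of the generic type. We use only the definition.

\begin{propx}\label{propA}
If $(X,v)$ is minimal and $d\geq 2$, then $(X,v)$ is generically disintegrated.
\end{propx}

This statement is a known consequence of \cite{HS}; see \cite[\S5.1]{CFN} and
\cite[\S1.4]{J4}. Our proof, which we have not found in the literature, takes
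about a page of field theory. Since the equation is autonomous, one can let time
run for one of several independent solutions and freeze the others. This defines a
second derivation commuting with the first, and we apply minimality to each of the
two. The link between them is the variational equation, whose relevance to such
questions is familiar from the work of Pillay and Ziegler \cite{PZ}.

\medskip
\textbf{Mixing Anosov flows of dimension $3$.} The disintegration statement in the
following theorem is the main result of \cite{J3}, with the same hypotheses.

\begin{thmx}\label{thmA}
Let $v$ be a vector field on an absolutely irreducible $\R$-variety $X$ of
dimension $3$. Suppose that $X(\R)$ has a non-empty compact connected component
$M$, consisting of regular points of $X$, on which the flow $(\phi_t)_{t\in\R}$ of
$v$ is Anosov and mixing. Then $(X,v)$ is minimal and generically disintegrated.
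\end{thmx}

The proof in \cite{J3} has three stages. A dynamical criterion from \cite{J1} gives
orthogonality to the constants. Geometric stability theory and the trichotomy
theorem then produce a disintegrated rational factor, again by \cite{J1}. Finally,
a theory of singular invariant foliations and a theorem of Plante \cite{Pl} show
that $X$ is generically finite over this factor. That argument yields
semi-minimality. Minimality itself was predicted in the introduction of \cite{J2}
for geodesic flows of negatively curved surfaces. The closest minimality criterion
that we know is \cite[Theorem C]{J4}. Like our argument it works near one point,
but that point has to be a zero of $v$, and there is none on $M$.

We use none of these results. If minimality failed, the flow would move some
holomorphic arc within a family of hypersurfaces of bounded degree. In the main
case, the arc can be centred at a periodic point, and its rescaled iterates then
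converge to the stable or the unstable curve of that point. By mixing, this curve
is dense in $M$ and so lies in no hypersurface. The dynamical ideas are classical:
the limit is a Poincar\'e function \cite{Po}, the convergence is a form of the
inclination lemma \cite{Pa}, and the density is an easy case of
\cite[Theorem 1.3]{Pl}. We prove the cases that we need. From hyperbolic dynamics
we quote only the closing lemma and the stable manifold theorem.

For trajectories, the theorem takes the following form.

\begin{corx}\label{corA}
In the setting of Theorem \ref{thmA}, let $\gamma_1,\dots,\gamma_r:\R\to M$ be
trajectories of $v$, with $r\geq 2$. The curve $(\gamma_1,\dots,\gamma_r)$ is
Zariski-dense in $X^r$ if and only if $(\gamma_i,\gamma_j)$ is Zariski-dense in
$X^2$ for all $i\neq j$.
\end{corx}

The unit geodesic flow of a compact, connected, non-singular real algebraic surface
of negative curvature in $\R^N$ satisfies the hypotheses (see \cite{J2}). In that
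case one recovers the corollary on geodesics in \cite{J3}.

\medskip
\textbf{Organization of the article.} Section \ref{sec:alg} is purely algebraic
and proves Proposition \ref{propA}. Section \ref{sec:dyn}, which is independent of
it, follows a holomorphic arc along a periodic orbit. Section \ref{sec:end} deduces
Theorem \ref{thmA} and Corollary \ref{corA}.

\tableofcontents

\section{Minimal equations and commuting derivations}\label{sec:alg}

Throughout this section $(X,v)$ is minimal, of dimension $d\geq 2$ over $k$. We use
the following standard fact. Let $k\subset E\subset L$ be fields and let
$x=(x_j)$ be a finite transcendence basis of $E$ over $k$. A $k$-derivation
$D:E\to L$ can be prescribed freely on $x$, and is then given by
\begin{equation}\label{eq:chain}
Df=\sum_j\frac{\partial f}{\partial x_j}\,Dx_j,
\qquad\text{where }\frac{\partial f}{\partial x_j}\in E .
\end{equation}

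\subsection{Linear equations}

\begin{lem}\label{lem:linear}
Let $(L,\delta)$ be a differential field, $F\subset L$ a differential subfield and
$K'\subset L$ a copy of $K$. Suppose that $y\in L^r$ satisfies $\delta y=Ay$, where
the matrix $A$ has entries in $F$. Then
\[
\td(K'/F(y))=\td(K'/F)\qquad\text{and}\qquad \td(y/FK')=\td(y/F).
\]
\end{lem}

\begin{proof}
Computing the transcendence degree of $FK'(y)$ over $F$ in two ways shows that the
two equalities are equivalent. We prove the first.

If $A=0$, each $F(y_1,\dots,y_i)$ is a differential field. Adjoining one $y_i$
lowers the transcendence degree of $K'$ by at most $1$. The only possible values
are $0$ and $d\geq 2$, so the degree does not change.

In general, let $Y$ be an $r\times r$ matrix of indeterminates over $L$, and extend
$\delta$ to $L(Y)$ by $\delta Y=AY$. Then $F(Y)$ is a differential subfield, and
$c=Y^{-1}y$ satisfies $\delta c=0$ and $F(Y,y)=F(Y,c)$. Hence
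\[
\td(K'/F(y))=\td(K'/F(Y,c))=\td(K'/F(Y))=\td(K'/F).
\]
The middle equality is the case $A=0$. The other two hold because the entries of
$Y$ are algebraically independent over $L$.
\end{proof}

\subsection{Letting time run for one solution}

\begin{prop}\label{prop:trivial}
Let $K_0,\dots,K_m$ be copies of $K$ in a differential field $(L,\delta)$. If $K_0$
is algebraic over the compositum $K_1\cdots K_m$, then it is algebraic over one of
$K_1,\dots,K_m$.
\end{prop}

\begin{proof}
After discarding some copies, we may assume that none of $K_1,\dots,K_m$ can be
omitted from the hypothesis, and that $L=K_0K_1\cdots K_m$. Then none of
$K_1,\dots,K_m$ is algebraic over the compositum of the others, and $K_0$ is not
algebraic over $K_2\cdots K_m$. By minimality, both $K_1K_2\cdots K_m$ and
$K_0K_2\cdots K_m$ have transcendence degree $md$ over $k$. As $L$ is algebraic
over the first field, it is also algebraic over the second.

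Transcendence bases of $K_1,\dots,K_m$ together form a transcendence basis of $L$.
By \eqref{eq:chain}, there is a $k$-derivation $D$ of $L$ such that
\[
D=\delta\ \text{ on }K_1,\qquad D=0\ \text{ on }K_2,\dots,K_m .
\]
The derivation $D\delta-\delta D$ vanishes on each of $K_1,\dots,K_m$, and hence on
$L$.

Let $x$ be a transcendence basis of $K_0$ and put $y=Dx$. Then
\[
\delta y_i=D(\delta x_i)=\sum_j\frac{\partial(\delta x_i)}{\partial x_j}\,y_j ,
\]
which is a linear system with coefficients in $K_0$. Applying the second equality
of Lemma \ref{lem:linear} $m$ times, we get
\[
\td(y/K_0)=\td(y/K_0K_1)=\dots=\td(y/L)=0 .
\]
Thus the entries of $Dx$ lie in the relative algebraic closure $F$ of $K_0$ in $L$.
By \eqref{eq:chain}, $F$ is stable under $D$.

Now consider the differential field $(L,D)$. In it, $K_1$ is still a copy of $K$,
the field $F$ is a differential subfield, and $K_2\cdots K_m$ is generated by a
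finite tuple $c$ with $Dc=0$. Since $L$ is algebraic over $F(c)$, the first
equality of Lemma \ref{lem:linear} gives
\[
\td(K_1/F)=\td(K_1/F(c))=0 .
\]
So $K_1$ is algebraic over $K_0$. Both have transcendence degree $d$ over $k$, so
$K_0$ is algebraic over $K_1$.
\end{proof}

\subsection{Proof of Proposition \ref{propA}}

For $Z\in\mathcal I^{gen}_n(X,v)$, let $Z_{i,j}$ be the Zariski closure of
$\pi_{i,j}(Z)$. It belongs to $\mathcal I^{gen}_2(X,v)$. The $n$ projections define
copies $K_1,\dots,K_n$ of $K$ that generate the differential field $k(Z)$. Write
$i\sim j$ when $K_i$ and $K_j$ have the same algebraic closure in $k(Z)$. This is
an equivalence relation, and for $i\neq j$ it holds exactly when $\dim Z_{i,j}=d$.

\begin{cor}\label{cor:dim}
If $\sim$ has $e$ classes, then $\dim Z=ed$.
\end{cor}

\begin{proof}
Choose one $K_i$ in each class. The field $k(Z)$ is algebraic over their
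compositum. By Proposition \ref{prop:trivial}, none of the chosen copies is
algebraic over the compositum of the others. By minimality, each contributes $d$ to
the transcendence degree.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propA}]
With the $Z_{i,j}$ just defined, let $Z'$ be an irreducible component of
\eqref{eq:dis} that contains $Z$. The intersection \eqref{eq:dis} is defined by a
differential ideal. In a Noetherian $\mathbb Q$-algebra, the minimal primes over a
differential ideal are differential \cite{Se}. Hence $Z'$ is invariant, and so
$Z'\in\mathcal I^{gen}_n(X,v)$. From
$\pi_{i,j}(Z)\subset\pi_{i,j}(Z')\subset Z_{i,j}$ we get $Z'_{i,j}=Z_{i,j}$ for all
$i\neq j$. Corollary \ref{cor:dim} gives $\dim Z'=\dim Z$, and therefore $Z'=Z$.
\end{proof}

\section{Holomorphic arcs along a periodic orbit}\label{sec:dyn}

From now on $X$, $v$ and $M$ are as in Theorem \ref{thmA}. An \emph{arc at $p$} is
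a holomorphic germ $\sigma$ defined near $0\in\C$, with $\sigma(0)=p$. The goal of
this section is Proposition \ref{prop:arc}.

\subsection{Standard facts}

Fix a Riemannian metric on $M$. The Anosov property gives an invariant splitting
$TM=E^{su}\oplus\R v\oplus E^{ss}$, in which $E^{su}$ is exponentially expanded and
$E^{ss}$ is exponentially contracted. As $\dim M=3$, all three summands are line
bundles. Mixing is taken in the topological sense, one of the equivalent senses
allowed in \cite{J3}: for non-empty open sets $U,V\subset M$, the set $\phi_t(U)$
meets $V$ for all large $t$. These hypotheses are unchanged when $v$ is replaced by
$-v$. We use two textbook facts (see \cite[Chapters 5 and 6]{FH}).

\begin{itemize}
\item[(F1)] Periodic points are dense in $M$, by the closing lemma and
transitivity. So are points with dense orbit, by Baire's theorem and transitivity.
\item[(F2)] (Stable manifold theorem.) For every $\varepsilon>0$ there are embedded
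$\mathcal C^1$ discs $\Delta_z\subset M$, centred at $z\in M$ and depending
continuously on $z$ in the $\mathcal C^1$ topology, such that
$T_z\Delta_z=\R v(z)\oplus E^{ss}_z$ and $\dist(\phi_tz,\phi_tz')<\varepsilon$ for
all $z'\in\Delta_z$ and $t\geq 0$.
\end{itemize}

Near each point of $M$, the space $X(\C)$ has holomorphic coordinates in which $M$
is $\R^3\subset\C^3$. Since $X_\C$ is irreducible, it follows that $M$ is
Zariski-dense in $X_\C$. It also follows that the real-analytic map
$(t,x)\mapsto\phi_t(x)$ extends holomorphically to a neighbourhood of $\R\times M$
in $\C\times X(\C)$. We keep the notation $\phi_t$ for this extension, which for
small $t$ is the local holomorphic flow of $v$.

\begin{lem}\label{lem:dense}
Let $\gamma:\R\to M$ be real-analytic with dense image, and let $f\in\C(X)$ be
regular at $\gamma(0)$. If $f\circ\gamma$ vanishes near $0$, then $f=0$.
\end{lem}

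\begin{proof}
Otherwise the points where $f$ is zero or undefined form a proper Zariski-closed
set $H$. The analytic subset $\gamma^{-1}(H)$ of $\R$ contains an interval, so it
is all of $\R$. Then $H$ contains $M$, which is Zariski-dense. This is a
contradiction.
\end{proof}

\subsection{Rescaled iterates of an arc}

\begin{lem}\label{lem:poincare}
Let $g:(\C^3,0)\to(\C^3,0)$ be a holomorphic germ with real Taylor coefficients and
linear part $\Lambda=\mathrm{diag}(\mu,1,\lambda)$, where $\mu>1>\lambda>0$. There
is an arc $u$ at $0$, with real Taylor coefficients, such that
\[
u'(0)=(1,0,0),\qquad g(u(s))=u(\mu s),
\]
and with the following property. If $\sigma$ is an arc at $0$ and the first
coordinate of $\sigma'(0)$ is $1$, then each Taylor coefficient of
$\sigma_n(s)=g^n(\sigma(\mu^{-n}s))$ tends to that of $u$ as $n\to\infty$.
\end{lem}

\begin{proof}
Use the maximum norm on $\C^3$, and write $\sigma_n(s)=\sum_{j\geq1}a_{n,j}s^j$.
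The identity $\sigma_{n+1}(s)=g(\sigma_n(s/\mu))$ reads
\[
a_{n+1,j}=\mu^{-j}\Lambda a_{n,j}+Q_j(a_{n,1},\dots,a_{n,j-1}),
\]
where $Q_j$ is a real polynomial map depending only on $g$, and $Q_1=0$. Thus
$a_{n,1}$ tends to $a_1=(1,0,0)$. For $j\geq 2$ we have $\|\mu^{-j}\Lambda\|<1$.
By induction on $j$, the sequence $a_{n,j}$ therefore tends to
$a_j=(I-\mu^{-j}\Lambda)^{-1}Q_j(a_1,\dots,a_{j-1})$. The formal series
$u=\sum a_js^j$ is real, does not depend on $\sigma$, and satisfies
$u(s)=g(u(s/\mu))$.

It remains to show that $u$ converges. Choose $c>0$ so large that, for $\|z\|<1/c$,
the map $g$ is holomorphic and $\|g(z)\|\leq\mu\|z\|/(1-c\|z\|)$. With
$b=c/(\mu-1)$, this inequality can be written
\[
b+\frac1{\|g(z)\|}\ \geq\ \frac1\mu\Big(b+\frac1{\|z\|}\Big).
\]
Take $\sigma(s)=(s,0,0)$ with $|s|<1/(b+c)$, and put $z_l=g^l(\sigma(\mu^{-n}s))$.
By induction on $l\leq n$ we have $b+1/\|z_l\|>\mu^{n-l}(b+c)$, and hence
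$\|z_l\|<1/c$. So the $\sigma_n$ are uniformly bounded on a fixed disc, and
Cauchy's estimates for their coefficients pass to the limit.
\end{proof}

\subsection{Main proposition}

\begin{prop}\label{prop:arc}
Let $p\in M$ be periodic and let $\sigma$ be an arc at $p$ in $X(\C)$ with
$\sigma'(0)\notin\C v(p)$. Let $f_0,\dots,f_N\in\C(X)$ be regular at $p$ and
linearly independent over $\C$. Then the germs $f_i\circ\phi_t\circ\sigma$ are
linearly independent over $\C$ for every sufficiently small $t\neq0$.
\end{prop}

\begin{proof}
After replacing $v$ by $-v$ if necessary, we may assume that $\sigma'(0)$ has a
non-zero component along $E^{su}_p\otimes\C$. Let $T$ be twice the period of $p$,
and put $g=\phi_T$. Then $dg_p$ acts on $E^{su}_p$, $\R v(p)$ and $E^{ss}_p$ by
scalars $\mu>1>\lambda>0$. Take real-analytic coordinates centred at $p$ whose axes
are tangent to these three lines, and rescale the parameter of $\sigma$ so that the
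first coordinate of $\sigma'(0)$ is $1$. Let $u$ and $\sigma_n$ be as in Lemma
\ref{lem:poincare}. Since $u$ is real, the formula $u(\mu^ns)=g^n(u(s))$ extends it
to a real-analytic curve $u:\R\to M$.

\smallskip
\emph{Step 1: $u(\R)$ is dense in $M$.} Fix $q\in M$ and $\varepsilon>0$. The curve
$u$ is transverse at $p$ to the disc $\Delta_p$ of (F2), so it meets $\Delta_z$ for
every $z$ in some neighbourhood $U$ of $p$. By mixing, there are $z\in U$ and
$n\geq0$ with $\dist(g^nz,q)<\varepsilon$. Choose $s$ with $u(s)\in\Delta_z$. Then
$u(\mu^ns)=g^n(u(s))$ is within $2\varepsilon$ of $q$.

\smallskip
\emph{Step 2: independence at a large time.} By Step 1 and Lemma \ref{lem:dense},
the germs $f_i\circ u$ are linearly independent. So some minor of order $N+1$ in
the matrix of their Taylor coefficients is non-zero. The same minor for the germs
$f_i\circ\sigma_n$ is a fixed polynomial in finitely many Taylor coefficients of
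$\sigma_n$. By Lemma \ref{lem:poincare}, it is non-zero for large $n$. Fix such an
$n$. Undoing the rescaling of $s$, we find that the germs
$f_i\circ\phi_{nT}\circ\sigma$ are linearly independent.

\smallskip
\emph{Step 3: return to small times.} The map $\Phi(t,s)=\phi_t(\sigma(s))$ is
holomorphic on a connected neighbourhood $\Omega$ of $\R\times\{0\}$ in $\C^2$.
The rational functions $f_i$ are regular at $p=\Phi(0,0)=\Phi(nT,0)$. Hence the
functions $f_i\circ\Phi$ are meromorphic on $\Omega$, and holomorphic near $(0,0)$
and $(nT,0)$. The same holds for their Wronskian
\[
W(t,s)=\det\big(\partial_s^{\,j}(f_i\circ\Phi)\big)_{0\leq i,j\leq N}.
\]
Holomorphic germs in one variable are linearly dependent exactly when their
Wronskian vanishes identically. By Step 2, $W$ is not identically zero near
$(nT,0)$. As $\Omega$ is connected, it is not identically zero near $(0,0)$ either.
Therefore $W(t,\cdot)\not\equiv0$ for all small $t\neq0$.
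\end{proof}

\section{Minimality and disintegration of mixing Anosov flows of dimension $3$}
\label{sec:end}

We now show that a failure of minimality produces an arc that Section
\ref{sec:dyn} forbids.

\subsection{Proof of Theorem \ref{thmA}}

By Proposition \ref{propA}, it is enough to prove minimality. Suppose that some
differential field $L$ contains a copy $K'$ of $\R(X)$ and a differential subfield
$F$ with $0<\td(K'/F)<3$. Adjoining $\sqrt{-1}$ to these three fields changes no
transcendence degree, so we may assume that $\C\subset F$ and $K'=\C(X)$.

Since $\td(K'/F)<3$, a transcendence basis of $K'$ over $\C$ is algebraically
dependent over $F$. Taking distinct monomials in this basis, we obtain
$\C$-linearly independent functions $f_0,\dots,f_N\in\C(X)$ and a relation
\[
\sum_i h_if_i=0,\qquad h_i\in F,\quad h_0=1 .
\]
Choose a smooth affine complex variety $B$ with function field $F$, on which the
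$h_i$ are regular and the derivation of $F$ is a regular vector field $w$. Choose a
smooth affine dense open set $X_0\subset X_\C$ on which the $f_i$ are regular and
$v$ has no zero.

The inclusions of $F$ and $K'$ in $L$ define a homomorphism of differential rings
$\C[B\times X_0]\to L$. Its kernel defines an irreducible subvariety
$Z\subset B\times X_0$, which is invariant under $w\times v$ and dominates both
factors. Replace $Z$ by a dense open subset that is smooth over $B$. Its non-empty
fibres $Z_b\subset X_0$ are then smooth, of dimension $\td(K'/F)>0$.

The function $\sum h_i(b)f_i(x)$ vanishes on $Z$, and the local flow of $w\times v$
preserves $Z$. Consequently, if $(b,p)\in Z$ with $p\in M$, and $\sigma$ is an arc
at $p$ in $Z_b$, then
\begin{equation}\label{eq:rel}
\sum_i h_i(b_t)\,f_i\big(\phi_t(\sigma(s))\big)=0
\qquad\text{for all small }t\text{ and }s,
\end{equation}
where $b_t$ is the integral curve of $w$ with $b_0=b$. This linear relation is
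non-trivial because $h_0=1$.

By Chevalley's theorem, the projection to $X_\C$ of any non-empty Zariski-open
subset of $Z$ contains a non-empty Zariski-open set, and hence a non-empty open
subset of $M$. By (F1), it contains both a periodic point and a point with dense
orbit. Now consider the Zariski-open set
\[
Z^\circ=\{(b,x)\in Z : T_xZ_b\not\subset\C v(x)\}.
\]

Suppose that $Z^\circ$ is not empty. Choose $(b,p)\in Z^\circ$ with $p\in M$
periodic, and an arc $\sigma$ at $p$ in $Z_b$ with $\sigma'(0)\notin\C v(p)$. Then
\eqref{eq:rel} contradicts Proposition \ref{prop:arc}.

Suppose that $Z^\circ$ is empty. Then the fibres $Z_b$ are curves everywhere
tangent to $v$. Choose $(b,p)\in Z$ such that $p\in M$ has dense orbit. We have
$\phi_t(p)\in Z_b$ for small $t$, so the non-zero function $\sum h_i(b)f_i$
vanishes at $\phi_t(p)$ for small $t$. This contradicts Lemma \ref{lem:dense}.
\qed

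\subsection{Proof of Corollary \ref{corA}}

Density in $X^r$ clearly implies density of every pair. Conversely, assume that
every pair is Zariski-dense, and let $Z\subset X^r$ be the Zariski closure of the
curve $\Gamma=(\gamma_1,\dots,\gamma_r)$. It is irreducible, because $\R$ is not a
finite union of proper analytic subsets. It is invariant, because $\Gamma$ is a
trajectory of $v\times\dots\times v$. By assumption $Z_{i,j}=X^2$ for all
$i\neq j$. Hence $Z\in\mathcal I^{gen}_r(X,v)$, and the relation $\sim$ has $r$
classes. Since $(X,v)$ is minimal, Corollary \ref{cor:dim} gives $\dim Z=3r$, so
$Z=X^r$. \qed

\end{document}
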